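# Exact limit laws for the conclave process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Cai, Chen, Gong and Li found the first-order asymptotics of the absorption time of the conclave process with exponent $\alpha>1$. We determine its asymptotic distribution. We prove their conjecture on the critical exponents $2^{1/k}$, find the critical window, and obtain sharp error rates for predicting the winner. For $1<\alpha\le2$ we show that a two-thirds majority takes asymptotically half as long as unanimity. For $\alpha<1$ we identify the exponential growth rate of the absorption time.

## 1. Introduction and results

There are $n$ candidates, and candidate $i$ has $X_t^i$ votes in round $t$. Initially $X_0^i=1$. Given $X_t$, the vector $X_{t+1}$ is multinomial with $n$ trials and means
$$\mu_{t+1}^i=\theta_t(X_t^i)^\alpha,\qquad \theta_t=n/Z_t,\qquad Z_t=\sum_i(X_t^i)^\alpha .$$
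Let $M_t=\max_iX_t^i$ and let $\mathcal L_t$ be the set of leaders in round $t$. Let $T$ be the first round with $M_t=n$, and let $W$ be the winner. Put
$$K=|\mathcal L_1|,\qquad L=\log n,\qquad \ell=\log\log n,\qquad m=L/\ell .$$

### Previously known results

The case $\alpha=1$ is the classical Wright–Fisher model. For $\alpha\ne1$ the best results I know of are those of Benjamini, Cai, Chen, Gong and Li [1, Theorems 1.3, 1.5, 1.6].

- For $1<\alpha\le2$, $T\sim2\log_\alpha L$ in probability. For $\alpha>2$ the same holds given $K=1$, while $T\sim(1+\alpha/2)\log_\alpha L$ given $K\ge2$.
- For $2^{1/k}<\alpha<2^{1/(k-1)}$, $P(W\in\mathcal L_k)\to1$ and $P(W\in\mathcal L_{k-1})\to0$.
- For $\alpha<1$, $T\ge e^{cn}$ with high probability (whp), for some $c>0$.

They pose two open problems. The first is the conjecture that at $\alpha=2^{1/k}$, $k\geq2$, the round-$k$ leader is whp unique and loses. The second is to find the convergence rates in the second statement above.

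### New results

Define a Markov chain by $Y_0=1$ and $Y_{t+1}\sim\mathrm{Poisson}(Y_t^\alpha/z_t)$ given $Y_t$, where $z_t=EY_t^\alpha$. Put $\kappa_1=1$ and $\kappa_{t+1}=\kappa_t^\alpha/z_t$. By induction, for $\alpha>1$ all moments of $Y_t$ are finite, $EY_t=1\le z_t$, and $z_t$ is continuous in $\alpha$.

**Theorem 1 (law of the absorption time).**

(a) If $1<\alpha\le2$, then
$$\sup_{t\in\mathbb N}\Big|P(T\le t)-\exp\big(-\alpha^{1-t}(\log n)^2\big)\Big|\to0 .$$

(b) If $\alpha>2$, then given $K=1$ we have $T=1+\lceil\log_\alpha(L^2/\ell)+o_P(1)\rceil$. In particular $T$ is then concentrated on two values.

(c) Let $\alpha>2$. Given $K\geq2$, let $G_K$ be the gap between the two largest of $K$ independent standard normals. Then
$$\sup_{t\in\mathbb N}\Big|P(T\le t\mid K\ge2)-P\big(G_K\ge\alpha^{2-t}Lm^{\alpha/2}z_1^{-1/2}\mid K\ge2\big)\Big|\to0 .$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. For $q\in(0,1)$ let $T_q=\min\{t:M_t\ge qn\}$, and let $B_q$ be the unique $\beta>1$ with $\sum_j(\Gamma_1/\Gamma_j)^\beta=1/q$.

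**Theorem 2 (vote shares and supermajorities).** Let $1<\alpha\le2$.

(a) Suppose $\alpha^{t-1}/L\to\beta\in(0,\infty)$ along a sequence of pairs $(n,t)$ with $n\to\infty$. If $\beta\le1$, then $M_t/n\to0$ in probability. If $\beta>1$, the ranked shares $X_t^i/n$ converge in law to $(\Gamma_j^{-\beta}/\sum_k\Gamma_k^{-\beta})_{j\geq1}$, which has the Poisson–Dirichlet law $\mathrm{PD}(1/\beta,0)$ [4].

(b) $\sup_t|P(T_q\le t)-P(B_q\le\alpha^{t-1}/L)|\to0$.

Thus $T_{2/3}/T\to1/2$ in probability. This contrasts with [1, Remark 1.2], which asserts without proof that the two expected times are asymptotically equal.

The identity of the winner is governed by
$$\sigma_t=\frac{\ell\,m^{1-\alpha^t/2}}{\alpha^t\sqrt{\kappa_{t+1}}},\qquad 
\Pi(\sigma)=E\left[\frac1{\Phi(N)+e^{\sigma^2/2-\sigma N}\Phi(\sigma-N)}\right],$$
where $N$ is standard normal with distribution function $\Phi$.

**Theorem 3 (the winner).** Fix $t\ge1$. In (a)–(c), either $\alpha=\alpha_n$ stays in a compact subset of $(1,2)$, or $\alpha=2$ and $t\le2$.

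(a) If $\sigma_t\to\infty$, then $\log P(W\in\mathcal L_t)\sim-\sigma_t^2/8$.

(b) If $\sigma_t\to\sigma\in(0,\infty)$, then $P(W\in\mathcal L_t)\to\Pi(\sigma)$.

(c) If $\sigma_t\to0$ and $\alpha<2$, then $P(W\notin\mathcal L_t)\sim\sigma_t/\sqrt\pi$. For $\alpha=2$,
$$P(W\notin\mathcal L_2)\sim\frac{\ell^2}{L}\sum_{j\ge1}\Phi\big(-j\sqrt{8/19}\big).$$

(d) For fixed $\alpha>2$, $\log P(W\notin\mathcal L_1)\sim-\alpha^2m^{\alpha-2}/(4z_1)$.

In (a)–(c), $|\mathcal L_t|=1$ whp whenever $t\ge2$.

This answers both open problems. At $\alpha=2^{1/k}$, part (a) proves the conjecture in the quantitative form
$$P(W\in\mathcal L_k)=\exp\Big(-(1+o(1))\frac{(\log\log n)^2}{32\,\kappa_{k+1}}\Big).$$
Parts (a), (c) and (d) give the convergence rates. Part (b) gives the critical window for $k\ge2$: if $\alpha^k=2+(2\log\ell+x)/\ell$, then
$$P(W\in\mathcal L_k)\to\Pi\big(e^{-x/2}/(2\sqrt{\kappa_{k+1}})\big),$$
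with $\kappa_{k+1}$ evaluated at $2^{1/k}$. We do not treat the window around $\alpha=2$.

**Theorem 4 (the case $\alpha<1$).** Let $0<\alpha<1$ and $f(x)=x^\alpha/(x^\alpha+(1-x)^\alpha)$. With $\mathrm{KL}$ the Bernoulli relative entropy, put
$$\mathcal V=\inf\Big\{\sum_{s<k}\mathrm{KL}(x_{s+1}\|f(x_s)):\ k\geq1,\ \tfrac12=x_0<\dots<x_k=1\Big\}.$$
Then $0<\mathcal V\le\log2$, $n^{-1}\log T\to\mathcal V$ in probability, and $n^{-1}\log ET\to\mathcal V$.

### Method, credit and conventions

For boundedly many rounds, the leading candidates coincide exactly with independent copies of $Y$ (§3). We prove a local ratio theorem for the tail of $Y_t$ (§2), and show that noise in later rounds is negligible (§4).

No theorem of [1] is used. The idea that logarithmic gaps are multiplied by $\alpha$ in each round is from [1], which also uses the classical Poisson embedding. Theorem 2(a) is analogous to freezing in Derrida's random energy model. The function $\Pi$ is the Brown–Resnick concurrence probability of Dombry, Ribatet and Stoev [2].

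Constants $c,C>0$ may depend on fixed parameters. When $\alpha$ varies in a compact set, estimates are uniform. In §§2–7, $\alpha>1$. If $X$ is binomial or Poisson with mean $\mu$, then Chernoff's bound and the inequality $x\log(x/\mu)-x+\mu\ge(\sqrt x-\sqrt\mu)^2$ give
$$P(|\sqrt X-\sqrt\mu|\ge w)\le2e^{-w^2}.\tag{1}$$

## 2. The tail of the one-candidate chain

Define the *score* of a count $y$ in round $t\geq1$ by $s_t(y)=(y/\kappa_t)^{1/\alpha^{t-1}}$. Since $s_{t+1}(y^\alpha/z_t)=s_t(y)$, scores would be constant without noise. Write
$$S_t=s_t(Y_t),\quad p_t(y)=P(Y_t=y),\quad \bar F_t(s)=P(S_t\ge s),\quad H(s)=s\log s .$$

**Lemma 5.** Let $1<\alpha<2$ and $t\ge2$, or let $\alpha=t=2$. If integers $y,y'\to\infty$ have round-$t$ scores $s,s'$ with $s'-s=O(1/\log s)$, then
$$p_t(y')/p_t(y)\sim s^{-(s'-s)} .$$

We first note a consequence of the statement for a given $t$. Adjacent scores differ by $(1+o(1))s/(\alpha^{t-1}y)=o(1/\log s)$. Chain the lemma over intervals on which $H$ grows by about $1$. For every $\gamma>0$ and all large $y\le y'$, this gives
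$$\Big|\log\frac{p_t(y')}{p_t(y)}+H(s')-H(s)\Big|\le\gamma\,\big(1+H(s')-H(s)\big).\tag{2}$$
In particular $\log p_t(y)\sim-H(s)$.

*Proof.* **The case $t=2$.** Here $s^\alpha=z_1y$. Since $Y_2$ is a Poisson mixture, we have Robbins's identity
$$(y+1)\,p_2(y+1)/p_2(y)=E[J^\alpha]/z_1,$$
where $P(J=j)\propto e^{g(j)}$ for $j\ge1$ and $g(x)=\alpha y\log x-x^\alpha/z_1-\log\Gamma(x+1)$. The function $g$ is concave, and
$$g'(x)=\frac{\alpha y}{x}\big(1-(x/s)^\alpha\big)-\log x+O(1/x).$$
As $y\gg s\log s$, its maximizer $x_*$ satisfies $x_*\sim s$ and
$$x_*^\alpha/z_1=y-(1+o(1))\,s\log s/\alpha .$$

Put $w=s/\sqrt y$. Then $c\le w=o(s)$, because $\alpha\le2$. On $[s/2,2s]$ we have $-g''\asymp w^{-2}$. So $g(x)-g(x_*)\ge-C$ for $|x-x_*|\le w+1$, and by concavity $g(x)-g(x_*)\le C-c|x-x_*|/w$ everywhere. Hence $E(J-x_*)^2=O(w^2)$.

Since $|J^\alpha-x_*^\alpha|\le C(s^{\alpha-1}|J-x_*|+s^{\alpha-2}|J-x_*|^2)$, we get $EJ^\alpha=x_*^\alpha+O(\sqrt y)$. Also $\sqrt y=o(s\log s)$. Therefore
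$$\log\frac{p_2(y+1)}{p_2(y)}\sim-\frac{s\log s}{\alpha y}\sim-\big(s_2(y+1)-s_2(y)\big)\log s .$$
Summing between $y$ and $y'$ proves the claim.

**From $t\ge2$ to $t+1$, for $\alpha<2$.** Let $s=s_{t+1}(y)$ and $x_y=(z_ty)^{1/\alpha}$, so that $s_t(ux_y)=su^{1/\alpha^{t-1}}$. Note that $x_y$ exceeds both $s$ and $\sqrt y$ by a positive power of $s$. Stirling's formula gives
$$\sqrt{2\pi y}\;p_{t+1}(y)\sim\sum_{x\ge1}p_t(x)e^{-yI(x/x_y)},\qquad I(u)=u^\alpha-1-\alpha\log u .$$
The term $x=\lceil x_y\rceil$ is asymptotic to $p_*:=p_t(\lceil x_y\rceil)$, and $p_*\ge e^{-2s\log s}$.

Put $u=x/x_y$ and $\varepsilon=(\log s)^2(s/y+y^{-1/2})$. The terms with $u>2$ sum to at most $e^{-cy}=o(p_*)$. For $u\le2$, by (2) and the lower bound on $p_*$, each term is at most
$$Cp_*\exp\big(C|u-1|s\log s-cy(u-1)^2\big).$$
If $|u-1|\ge\varepsilon/2$, this is at most $Cp_*e^{-c(\log s)^4}$. There are $s^{O(1)}$ such terms, so they are also negligible.

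For $|u-1|\le2\varepsilon$, changing $x$ by at most $1$ changes $yI(x/x_y)$ by $O(y\varepsilon/x_y)=o(1)$. Also $\varepsilon x_y\to\infty$. Thus
$$p_{t+1}(y)\sim\frac{x_y}{\sqrt{2\pi y}}\int_{1-\varepsilon}^{1+\varepsilon}p_t(\lceil ux_y\rceil)\,e^{-yI(u)}\,du .$$
Since $y'/y=1+O(1/(s\log s))$, the same formula holds for $y'$ with the same $\varepsilon$. On the range of integration, $(y'-y)I(u)=O(y\varepsilon^2/s)=o(1)$. The round-$t$ scores of $\lceil ux_{y'}\rceil$ and $\lceil ux_y\rceil$ are asymptotic to $s$ and differ by $s'-s+o(1/\log s)$. By induction, the ratio of the two integrands is uniformly asymptotic to $s^{-(s'-s)}$. ∎

**Lemma 6.** Fix $1\le t<R$.

(i) Let $s<s'$ both be of order $m$. The conditional probability of $S_R\ge s'$ given any value $S_t\le s$ is at most $C\exp(-c\,\ell^2(s'-s)^2/\sigma_t^2)$. The same bound holds for $S_R\le s$ given any value $S_t\ge s'$.

(ii) Condition on $S_t=s$, where $s\sim m$, and let $\Delta=\ell(S_R-S_t)$. Then $\Delta/\sigma_t$ is asymptotically standard normal. If $\sigma_t\to\infty$, then $\log P(\Delta\ge w\sigma_t^2)\sim-w^2\sigma_t^2/2$ for each fixed $w>0$.

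*Proof.* (i) Cut $[s,s']$ into $R-t$ equal intervals. Some step $k\to k+1$ with $t\le k<R$ must cross one of them. The square roots of $Y_{k+1}$ and of its conditional mean are $\sqrt{\kappa_{k+1}}\,S_{k+1}^{\alpha^k/2}$ and $\sqrt{\kappa_{k+1}}\,S_k^{\alpha^k/2}$. At that step they differ by at least $c\,\ell(s'-s)/\sigma_k$. Apply (1) and $\sigma_k=O(\sigma_t)$.

(ii) Let $\lambda=\kappa_{t+1}s^{\alpha^t}$ be the conditional mean of $Y_{t+1}$. When $Y_{t+1}/\lambda\to1$,
$$\ell(S_{t+1}-s)=(1+o(1))\,\sigma_t\,(Y_{t+1}-\lambda)/\sqrt\lambda .$$
Since $\sigma_t=o(\sqrt\lambda)$, the central limit theorem and Stirling's formula give both claims for $R=t+1$.

Now use (i) from round $t+1$, together with $\sigma_{t+1}=o(\sigma_t)$ and $\sigma_t^2=o(L)$. For fixed $\gamma>0$, the later steps cross a given interval of length $\gamma\sigma_t/\ell$ near $m$ with probability $o(1)$. If $\sigma_t\to\infty$, they cross one of length $\gamma\sigma_t^2/\ell$ with probability $e^{-\omega(\sigma_t^2)}$. So they affect neither claim. ∎

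### Tail estimates near the maximum

In the setting of Lemma 5, let
$$d_t=\ell\,m^{1-\alpha^{t-1}}/(\alpha^{t-1}\kappa_t).$$
This is the asymptotic spacing of the values of $\ell S_t$ where $S_t\sim m$. Let $b_t$ be the score of the largest $y$ with $np_t(y)\ge d_t$. Then $np_t(y)\sim d_t$ and $b_t\sim m$. Put $\xi=\ell(S_t-b_t)$.

Summing Lemma 5, with (2) for domination, gives $\bar F_t(s)\sim p_t(y)\alpha^{t-1}y/(s\log s)$ for $s=s_t(y)\to\infty$. So $n\bar F_t(b_t)\to1$, and Lemma 5 and (2) also hold with $\bar F_t$ in place of $p_t$. Consequently, for $x=o(L)$,
$$nP(\xi=x)=d_t\,e^{-x+o(1+|x|)}\quad\text{if $x$ is an atom of }\xi,\tag{3}$$
$$nP(\xi\ge x)=e^{-x+o(1+|x|)} .\tag{4}$$
Since $H'\le\ell$ below $b_t$, we also have, for fixed $\gamma,u>0$,
$$nP(\xi\ge-x)\le C_\gamma e^{(1+\gamma)x}\quad\text{for all }x\ge0,\qquad \bar F_t(um)=n^{-u+o(1)} .\tag{5}$$

We need two more cases.

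*The case $\alpha=2$, $t\ge3$.* Put $b_t=b_2$. For $s\asymp m$, Lemma 6(i) gives
$$\bar F_2(s+\ell^{-2})-n^{-\omega(1)}\le\bar F_t(s)\le\bar F_2(s-\ell^{-2})+n^{-\omega(1)}.$$
The first bound in (5) is trivial when $(1+\gamma)x\ge L$. So (4) and (5) remain valid.

*The case $t=1$, any $\alpha$.* Here $S_1$ is Poisson(1). Let $b_1$ be the largest integer with $n\bar F_1(b_1)\ge1$; then $b_1\sim m$. The ratio $\bar F_1(j)/\bar F_1(j+1)$ is at most $j+2$ and is asymptotic to $j$. So (4) holds with an extra factor $e^{O(\ell)}$, and (5) holds with $L$ in place of $C_\gamma$.

## 3. Exact decoupling of the early rounds

**Lemma 7.** Fix $R$ and $a\ge1$. One can couple $X$ with independent copies $Y^1,\dots,Y^n$ of $Y$, and find an event $\mathcal D$ with $P(\mathcal D^c)\le e^{-L^a}$, such that the following hold for large $n$. On $\mathcal D$, $\theta_t\sim1/z_t$ for $t\le R$. For all $i$, $y$ and $t\le R$,
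$$P\big(\mathcal D,\ (X^i_s)_{s\le R}\ne(Y^i_s)_{s\le R},\ X_t^i\vee Y_t^i\ge y\big)\le n^{-1/5}P(Y_t\ge y).$$

*Proof.* Take independent unit-rate Poisson processes $\mathcal P_t^i$. Set
$$X_{t+1}^i=\mathcal P_{t+1}^i\big(\tau_t(X_t^i)^\alpha\big),$$
where $\tau_t$ is the first value at which these counts sum to $n$. This realizes the conclave process, and $\tau_tZ_t$ has law $\mathrm{Gamma}(n,1)$. With $\varepsilon_t=n^{-1/4-1/(t+5)}$ and initial values $1$, define
$$Y_{t+1}^i=\mathcal P_{t+1}^i\big((Y_t^i)^\alpha/z_t\big),\qquad Y_{t+1}^{\pm,i}=\mathcal P_{t+1}^i\big((1\pm\varepsilon_t)(Y_t^{\pm,i})^\alpha/z_t\big).$$
These triples are independent over $i$, and $Y^-\le Y\le Y^+$.

Call $i$ *capped* if $Y_t^{+,i}\le\Lambda$ for all $t\le R$. By (1), we can choose $\Lambda=L^{O(1)}$ so that this fails with probability at most $2Re^{-L^{2a}}$. Call $i$ *split by time $t$* if $Y_s^{-,i}\ne Y_s^{+,i}$ for some $s\le t$.

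Given the whole path $Y^{+,i}$, the Poisson points it counts are independent and uniform in their intervals. A first split at time $s+1$ requires one of them to lie in the last fraction $2\varepsilon_s/(1+\varepsilon_s)$ of its interval. So, given a capped path, a split by time $t\geq1$ has probability at most $2R\Lambda\varepsilon_{t-1}$.

Let $\mathcal D$ be the event that all candidates are capped and that, for every $t\le R$:

- $|\tau_tZ_t-n|\le n^{0.52}$;
- $|\sum_i(Y_t^i\wedge\Lambda)^\alpha-nz_t|\le n^{0.52}$;
- if $t\geq1$, at most $2R\Lambda\varepsilon_{t-1}n+n^{0.52}$ candidates are capped and split by time $t$.

Truncation at $\Lambda$ changes $EY_t^\alpha$ by $o(1/n)$, by Cauchy–Schwarz. So the Chernoff and Hoeffding inequalities give $P(\mathcal D^c)\le e^{-L^a}$.

On $\mathcal D$ we show by induction that $Y_t^-\le X_t\le Y_t^+$. If this holds at time $t$, unsplit candidates have $X_t^i=Y_t^i$, and each split candidate contributes at most $\Lambda^\alpha$. Hence $|Z_t-nz_t|=o(n\varepsilon_t)$. It follows that $|\tau_tz_t-1|\le\varepsilon_t$, which gives the inequalities at time $t+1$.

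The event in the lemma therefore implies that $i$ is capped, is split by time $R$, and has $Y_t^{+,i}\ge y$. With $\rho=2R\Lambda n^{-1/4}$, its probability is at most
$$\frac\rho{1-\rho}\,P\big(i\text{ capped and unsplit},\ Y_t^{+,i}\ge y\big)\le n^{-1/5}P(Y_t\ge y).\qquad∎$$

Suppose $\alpha\le2$, or $R=1$. Lemma 7 and (5) show that the following holds with probability $1-O(n^{-1/20})$.

> **(A)** For each $1\le t\le R$, the top score in round $t$ lies in $[0.95m,2m]$. Every candidate with round-$t$ score at least $0.9m$ in either system has the same trajectory in both systems up to round $R$.

Let $\alpha\le2$ and $t\ge2$. By (A), (4) and the Poisson limit theorem,
$$\text{the ranked values of }\ell\big(s_t(X_t^i)-b_t\big)\text{ converge to }(-\log\Gamma_j)_{j\ge1}\tag{6}$$
in finite-dimensional distributions. In particular $|\mathcal L_t|=1$ whp.

## 4. The late rounds

**Lemma 8.** Fix $a\ge2$ and $A\geq15a\alpha/(\alpha-1)$. Start the process from a configuration $x=x(n)$ with $M=\max_ix_i\ge L^A$. Put $r_i=x_i/M$ and $Q_u=\sum_ir_i^{\alpha^u}$.

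(a) For large $n$, $P(r_W<1-L^{-a})\le e^{-L^a}$.

(b) If $\alpha^u\asymp L$, then $\max_i|X_u^i/M_u-r_i^{\alpha^u}|\to0$ in probability. If also $Q_u\le L^a$, then $Q_uM_u/n\to1$ in probability.

(c) Suppose $Q_{u_0}\le L^a$ for some $u_0$ with $\alpha^{u_0}\asymp L$. Let $g$ be the logarithm of the ratio of the two largest entries of $x$, and suppose $L^{-a}\le g\to0$. Then $T=\lceil\log_\alpha(L/g)+o_P(1)\rceil$.

*Proof.* Put $U=\lceil L^{3a}\rceil$, $\varepsilon=L^{-4a}$ and $D=L^{10a}$. Let $\mathcal G_s$ be the event that
$$|X_k^i-\mu_k^i|\le\varepsilon\max(\mu_k^i,D)\qquad\text{for all }i\text{ and }1\le k\le s .$$
By (1) with $w=L^a/3$, we have $P(\mathcal G_U^c)\le2nUe^{-L^{2a}/9}$.

Since $Z_s\le nM_s^{\alpha-1}$, the largest mean $\mu_{s+1}^*=\theta_sM_s^\alpha$ is at least $M_s$. On $\mathcal G_{s+1}$ we get inductively $M_{s+1}\ge(1-\varepsilon)\mu^*_{s+1}\ge(1-\varepsilon)M_s$, for $s<U$. As $\varepsilon U\to0$,
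$$M_{s'}\ge(1-o(1))M_s\quad\text{on }\mathcal G_{s'},\qquad s\le s'\le U.\tag{7}$$

**Proof of (a).** Let $\delta=L^{-a}$, and let $V_s$ be the total vote of the candidates with $r_i<1-\delta$. We have $(1-\delta)^\alpha+\varepsilon\le(1-\delta)(1-\varepsilon)$. So on $\mathcal G_s$ each of these candidates has at most $(1-\delta)M_s$ votes, and
$$E[V_{s+1}\mid X_s]\le(1-\delta)^{\alpha-1}\mu_{s+1}^*V_s/M_s .$$
Thus each step multiplies $E[1_{\mathcal G_s}V_s/M_s]$ by at most $(1-\delta)^{\alpha-1}/(1-\varepsilon)\le e^{-c\delta}$. Hence $P(\mathcal G_U,V_U\ge1)\le n^2e^{-c\delta U}$. A candidate with no votes never returns, so (a) follows.

**A barrier estimate.** For real $y>0$ define $\phi_0(y)=y$ and $\phi_{s+1}(y)=\theta_s\phi_s(y)^\alpha$. This is the path of a fictitious candidate that feels no noise, and $\phi_s(y')/\phi_s(y)=(y'/y)^{\alpha^s}$. Put $\eta=4\varepsilon/(\alpha-1)$ and
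$$\Psi_u(y)=\sum_{i:\,e^\eta x_i>y}(e^\eta x_i/y)^{\alpha^u},$$
which is nondecreasing in $u$. Suppose that
$$y\ge2D,\qquad u\le U,\qquad\Psi_u(y)\le n/(2DU).\tag{8}$$
We claim that for $s\le u$, on $\mathcal G_s$,
$$\phi_s(y)\ge D,\qquad X_s^i\le\phi_s(y\vee e^\eta x_i),\qquad X_s^i\ge\phi_s(e^{-\eta}x_i)\ \text{ if }e^{-\eta}x_i\ge y.\tag{9}$$

Assume $\phi_k(y)\ge D$ for all $k\le s$. We have $e^{-\alpha\eta}+\varepsilon\le e^{-\eta}$ and $(1-\varepsilon)e^{\alpha\eta}\ge e^\eta$. So for $y'\ge y$, each of the inequalities $X_k^i\le e^{-\eta}\phi_k(y')$ and $X_k^i\ge e^\eta\phi_k(y')$ passes from $k$ to $k+1\le s$. This gives the last two bounds in (9) up to time $s$.

Now let $s<u$. Splitting the candidates at the level $\phi_s(y)$ gives
$$Z_s\le n\phi_s(y)^{\alpha-1}+\phi_s(y)^\alpha\Psi_{s+1}(y).$$
Therefore
$$\frac1{\phi_{s+1}(y)}\le\frac1{\phi_s(y)}+\frac{\Psi_u(y)}n .$$
Summing these inequalities gives $1/\phi_{s+1}(y)\le1/D$. This proves (9) by induction.

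All times used below satisfy $\alpha^u=O(L^{a+1})$. So $u=O(\ell)$ and $\alpha^u\eta\to0$.

**Proof of (b).** Take $y=ML^{-1/\alpha^u}$, which is of order $M$. The sum $\Psi_u(y)$ has at most $Cn/M$ terms, each at most $2L$, so (8) holds. By (9), uniformly in $i$,
$$X_u^i/\phi_u(M)=(1+o(1))r_i^{\alpha^u}+O(1/L).$$
This proves the first claim, and shows that $M_u\sim\phi_u(M)$ on $\mathcal G_u$.

Next take $y=M(nL)^{-1/\alpha^u}$, which is again of order $M$. Hölder's inequality and the choice of $A$ give
$$\Psi_{u-1}(y)\le(Cn/M)^{1-1/\alpha}(2nLQ_u)^{1/\alpha}\le n/(2DU).$$
By (9) at time $u-1$,
$$\mu_u^i/\phi_u(M)=(1+o(1))r_i^{\alpha^u}+O(1/(nL)).$$
Summing over $i$ gives $n/\phi_u(M)\sim Q_u$, which proves the second claim.

**Proof of (c).** Fix $\gamma'>0$. Suppose $0<h\le g$, $u\ge u_0$ and $\alpha^uh\le(1-\gamma')L$. Then $y=Me^{-h-\eta}$ satisfies (8), because $\Psi_u(y)\le2n^{1-\gamma'}Q_{u_0}$.

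Fix $0<\gamma<\min(1,\alpha-1)$. Let $u$ be the largest integer with $\alpha^ug\le(1-\gamma)L$, and take $h=g$. By (9), the two initial front-runners both have at least $D$ votes at time $u$. So $T>u$ whp.

Now let $u$ be the least integer with $\alpha^ug\ge(1+\gamma)L$, and take $h=(1+\gamma)L\alpha^{-u}\le g$. Since $1+\gamma<\alpha$, (9) holds up to time $u-1$. Let $V_s$ now be the total vote of all candidates except the initial leader.

For $u_0\le s<u$, on $\mathcal G_s$, each of these candidates has at most $2e^{-\alpha^sh}M_s$ votes. Also $M_s\ge n/(2L^a)$, by the proof of (b) and by (7). Since $\theta_sM_s^\alpha\le n$,
$$E[V_{s+1}\mid X_s]\le\theta_s\big(2e^{-\alpha^sh}M_s\big)^{\alpha-1}V_s\le CL^ae^{-(\alpha-1)\alpha^sh}V_s .$$
Iterating, and using $h\alpha^{u_0}=o(L)$,
$$E[V_u;\mathcal G_u]\le n(CL^a)^ue^{-h(\alpha^u-\alpha^{u_0})}=n^{-\gamma+o(1)} .$$
So $T\le u$ whp. Since $\gamma$ is arbitrary, (c) follows. ∎

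From now on we fix $R$ with $\alpha^{R-1}\ge A+1$ and apply Lemma 8 to $x=X_R$, using the Markov property. A top score of order $m$ in round $R$ guarantees $M_R\ge L^A$.

## 5. Proofs of Theorem 2 and Theorem 1(a)

Let $1<\alpha\le2$ and take $a=2$. Put $\hat\xi_i=\ell(s_R(X_R^i)-b_R)$. Suppose $\alpha^{t-1}/L\to\beta\in(0,\infty)$, and let $u=t-R$. The numbers $r_i^{\alpha^u}$ are proportional to
$$w_i=\Big(1+\frac{\hat\xi_i}{\ell b_R}\Big)^{\alpha^{t-1}} .$$
Since $\ell b_R\sim L$, (6) shows that the ranked $w_i$ converge to $(\Gamma_j^{-\beta})_j$ in finite-dimensional distributions.

**Theorem 2(a).** If $\beta\le1$, then $\sum_j(\Gamma_1/\Gamma_j)^\beta=\infty$ almost surely. The first part of Lemma 8(b) then gives $n/M_t\to\infty$ in probability.

If $\beta>1$, choose $\gamma>0$ and $\beta'$ with $1+\gamma<\beta'<\beta$. We have $w_i\le e^{\beta'\hat\xi_i}$ whenever $\hat\xi_i\le0$. Lemma 7 and (5) give $E[\#\{i:\hat\xi_i\ge-x\};\mathcal D]\le Ce^{(1+\gamma)x}$ for all $x\geq0$. Hence
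$$E\Big[\sum_iw_i1\{\hat\xi_i\le-x\};\mathcal D\Big]\le Ce^{-(\beta'-1-\gamma)x}.$$
So $Q_u$ converges in law to $\sum_j(\Gamma_1/\Gamma_j)^\beta$, jointly with the ranked $w_i$. Lemma 8(b) completes the proof.

**Theorem 2(b).** Up to round $R$ all counts are polylogarithmic whp. By (7), outside an event of probability $o(1)$,
$$\{M_t\ge qn\}\subset\{T_q\le t\}\subset\{M_t\ge(q-o(1))n\}.$$
For $\beta>1$ the sum $\sum_j(\Gamma_1/\Gamma_j)^\beta$ has no atoms, since $\Gamma_1$ is uniform on $(0,\Gamma_2)$ given the other points. Part (a) therefore gives $P(T_q\le t)\to P(B_q\le\beta)$ for every $\beta\in(0,\infty)$. Uniformity follows from monotonicity in $t$ and a subsequence argument.

**Theorem 1(a).** Choose $u_0$ with $\alpha^{R+u_0-1}\in[2L,2\alpha L)$. We have just shown that $Q_{u_0}$ is tight. By (6),
$$\mathcal E_n:=\alpha^{1-R}Lg\ \Longrightarrow\ \log(\Gamma_2/\Gamma_1),$$
and this limit is a standard exponential variable. Lemma 8(c) gives
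$$T=1+\big\lceil\log_\alpha(L^2/\mathcal E_n)+o_P(1)\big\rceil .$$
Since the exponential distribution function is continuous, $P(T\le t)=\exp(-\alpha^{1-t}L^2)+o(1)$ uniformly in $t$. ∎

## 6. Proof of Theorem 3(a)–(c)

Write $\sigma=\sigma_t$. Choose $a$ so large that $\delta:=2L^{1-a}=o(\min(1,\sigma))$, and then take $R>t$ as in §4. For the independent copies $Y^i$, define
$$\xi_i=\ell(S_t^i-b_t),\qquad\zeta_i=\ell(S_R^i-b_t)=\xi_i+\Delta_i .$$
By (A) and Lemma 8(a), with probability $1-O(n^{-1/20})$,
$$\mathcal L_t=\{i:\xi_i=\max_j\xi_j\}\qquad\text{and}\qquad\zeta_W\ge\max_j\zeta_j-\delta.\tag{10}$$
All probabilities claimed in (a)–(c) are $n^{-o(1)}$, so this error is negligible.

We first show that candidates far behind do not catch up:
$$nP(\xi\le-y,\ \zeta\ge-y/2)\le Ce^{-y}\qquad\text{for }y\ge C(1+\sigma^2).\tag{11}$$
Split according to $\xi\in(-j-1,-j]$, where $j\in y+\mathbb Z_{\ge0}$ and necessarily $j\le\ell b_t$. The score must then cross the interval $[b_t-\frac{3j}{4\ell},\,b_t-\frac j{2\ell}]\subset[b_t/4,b_t]$. By (5) and Lemma 6(i), the contribution is at most $Ce^{2j-cj^2/\sigma^2}$. Summing gives (11). For $t=1$ the extra factor $L$ in (5) is absorbed, because $\sigma_1^2\ge c\ell^2$.

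### (a) The case $\sigma\to\infty$

Put $v=\sigma^2=o(L)$. By (4), $nP(\xi\ge xv)=e^{-xv+o(v)}$ for fixed $x$. This includes $t=1$, where $\ell=o(v)$. For $h>0$ and $-\infty\le x_0<h$, we claim that
$$\frac1v\log\big[nP(\xi\ge x_0v,\ \zeta\ge hv)\big]\to J(x_0,h):=\sup_{x\ge x_0}\Big\{-x-\tfrac12(h-x)_+^2\Big\}.\tag{12}$$
For the lower bound, take $x\in[x_0,h)$ finite, require $xv\le\xi<(x+1)v$ and $\Delta\ge(h-x)v$, and use Lemma 6(ii). For the upper bound, (4) and (11) dispose of $|\xi|\ge Bv$ when $B$ is large. Cut $[-Bv,Bv]$ into intervals of length $\gamma v$, apply Lemma 6(ii) on each, and let $\gamma\to0$.

We have $J(-\infty,h)=\frac12-h$. For $h-1\le x_0<h$ we have $J(x_0,h)=-x_0-\frac12(h-x_0)^2$. In particular $J$ is continuous at $(0,\frac12)$, where it equals $-\frac18$.

Fix a small $\gamma>0$. By independence and (12), each of the events $\max_i\xi_i<-\gamma v$ and $\max_i\zeta_i<(\frac12-\gamma)v$ has probability at most $\exp(-e^{\gamma v/2})$. Outside these events, (10) and $W\in\mathcal L_t$ force $\xi_W\ge-\gamma v$ and $\zeta_W\ge(\frac12-2\gamma)v$. Hence
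$$\limsup v^{-1}\log P(W\in\mathcal L_t)\le J(-\gamma,\tfrac12-2\gamma).$$

Conversely, suppose one candidate has $\xi\ge\gamma v$ and $\zeta\ge(\frac12+2\gamma)v$, while all others have $\xi<\gamma v$ and $\zeta<(\frac12+\gamma)v$. Then (10) gives $W\in\mathcal L_t$. These $n$ events are disjoint, and the condition on the other candidates has probability tending to $1$. Hence
$$\liminf v^{-1}\log P(W\in\mathcal L_t)\ge J(\gamma,\tfrac12+2\gamma).$$
Letting $\gamma\to0$ proves (a).

### (b) The case of a finite positive limit

Here $t\ge2$, and $\sigma$ denotes the limit. By (4) and Lemma 6(ii), on each set $\{\xi\ge-y\}$ the points $(\xi_i,\Delta_i)$ converge to a marked Poisson process $(x_j,\sigma N_j)$. It has intensity $e^{-x}dx$ and independent standard normal marks $N_j$.

By (11), the probability that a candidate with $\xi<-y$ comes within $\delta$ of $\max_i\zeta_i$ tends to $0$ as $n\to\infty$ and then $y\to\infty$. In the limit process, $x_j$ and $x_j+\sigma N_j$ each have a unique maximizer. So by (10), $P(W\in\mathcal L_t)$ converges to the probability that these maximizers agree.

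Let $N'$ be an independent copy of $N$, and let $E'$ denote expectation over $N'$. By the Mecke formula, as in [2], the limit equals
$$E\int_{\mathbb R}e^{-x}\exp\Big(-e^{-x}E'\max\big(1,e^{\sigma(N'-N)}\big)\Big)dx=E\frac1{E'\max(1,e^{\sigma(N'-N)})}=\Pi(\sigma).$$

### (c) The case $\sigma\to0$

Again $t\ge2$. Put $d=d_t$. Then $d/\sigma\asymp m^{\alpha^{t-1}(\alpha/2-1)}$, so $d=O(\sigma)$. Let $F$ be the distribution function of $\xi$, and let
$$\mathcal B=\{|\xi_1|\le\ell^2,\ -4\ell^2\le\xi_2<\xi_1\}.$$

By (4), Lemma 6(i) and (11), the following hold outside an event of probability $O(e^{-c\ell^2})=o(\sigma)$:

- $|\max_i\xi_i|\le\ell^2$;
- the leader of least index has $\zeta\ge-2\ell^2+1$;
- no candidate has both $\xi\le-4\ell^2$ and $\zeta\ge-2\ell^2$.

A union bound over the pair (leader, winner) in (10) gives
$$P(W\notin\mathcal L_t)\le n^2E\big[F(\xi_1)^{n-2};\ \mathcal B,\ \zeta_2\ge\zeta_1-\delta\big]+o(\sigma).$$
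Considering a unique leader who is overtaken by a unique runner-up gives
$$P(W\notin\mathcal L_t)\ge n(n-1)E\big[F(\xi_2-)^{n-2};\ \mathcal B,\ \zeta_2>\zeta_1+\delta\big]-o(\sigma).$$

Expand either main term according to the value $x$ of $\xi_1$ and the number $j\ge1$ of lattice steps from $\xi_1$ down to $\xi_2$. Then $\xi_1-\xi_2\sim jd$. When $x$ and $jd/\sigma$ are bounded, (3), (4) and Lemma 6(ii) show that the summand is
$$(1+o(1))\,d^2e^{-2x-e^{-x}}\,\Phi\Big(-\frac{jd}{\sqrt2\,\sigma}\Big).$$
Throughout $\mathcal B$, (3), (4) and Lemma 6(i) bound the summand by
$$Cd^2\exp\big(-2x+|x|-ce^{-x/2}+2jd-c(jd/\sigma)^2\big).$$
So we may use dominated convergence. Since $\int e^{-2x-e^{-x}}dx=1$,
$$P(W\notin\mathcal L_t)\sim d\sum_{j\ge1}\Phi\Big(-\frac{jd}{\sqrt2\,\sigma}\Big).$$

If $\alpha<2$, then $d=o(\sigma)$, and the right side is asymptotic to $\sqrt2\,\sigma\int_0^\infty\Phi(-x)\,dx=\sigma/\sqrt\pi$.

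If $\alpha=t=2$, then $z_1=2$, $z_2=19/4$, $\kappa_2=1/2$ and $\kappa_3=1/19$. So $d=\ell^2/L$ and $d/(\sqrt2\sigma)=\sqrt{8/19}$. ∎

## 7. The case $\alpha>2$

Write $M=M_1$ and $b=b_1$. A candidate is *at level $j$* if $X_1^i=M-j$. Call an event *negligible* if its probability is $O(e^{-cm^{\alpha-1}})$.

### Round one

Fix an integer $k\ge\alpha+1$. We have $n\bar F_1(b-k)\ge L^\alpha$, and $n\bar F_1(b-k-j)\le L^{k+j+1}$ for $j\geq0$. The vector $X_1$ consists of independent Poisson(1) variables conditioned on an event of probability at least $c/\sqrt n$. So by (1), outside a negligible event,
$$b-k\le M\le L^\alpha,\qquad\text{and each level $j$ has at most }L^{j+k+2}\text{ candidates}.\tag{13}$$

For $n$ independent Poisson(1) variables, $np_1(b+1)\ge c/m$ and $P(Y_1\le b)\ge1-1/n$. Hence
$$P(K=1)\ge c/m,\qquad P(K\geq2)\ge c/m^2,\qquad P(M\ge b+4)=O(m^{-3}).$$
Moreover,
$$P(K=1,\ M=j,\ \text{level 1 is empty})=np_1(j)P(Y_1\le j-2)^{n-1}=\tfrac1jP(K=1,\ M=j-1).$$
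By (A) with $R=1$, these estimates transfer to $X_1$ with error $O(n^{-1/20})$. Thus, given either $K=1$ or $K\ge2$, we have $M\sim m$ whp. Given $K=1$, level $1$ is nonempty whp.

### Rounds two to $R$

Take $a=\alpha^2+k+3$ in Lemma 8, and the corresponding $R$. By Lemma 7 and (1), outside a negligible event, $\theta_s\sim1/z_s$ for $s\le R$, and
$$\big|\sqrt{X_s^i}-\sqrt{\mu_s^i}\big|\le m^{(\alpha-1)/2}\qquad\text{for all $i$ and }2\le s\le R .$$
Then $M_s\asymp M^{\alpha^{s-1}}$, so $M_R\ge L^A$. For $2\le s<R$, the quantities $\rho_s^i=(X_s^i/M_s)^{1/2}$ satisfy
$$\rho_{s+1}^i=(\rho_s^i)^\alpha+O\big(M^{(\alpha-1-\alpha^2)/2}\big).$$
Since $\alpha>2$, it follows that, uniformly in $i$,
$$X_R^i/M_R=(X_2^i/M_2)^{\alpha^{R-2}}+O(M^{-(\alpha+1)/2}).\tag{14}$$

### Proof of Theorem 1(b),(c)

Condition on $K=1$ or on $K\ge2$. By (1), a candidate at level $j\ge1$ has $X_2^i>\theta_1(M-2j/3)^\alpha$ with probability at most $2e^{-cj^2m^{\alpha-2}}$. By (13), whp no candidate does. Similarly, (1) with $w=\ell$ shows that whp all candidates at levels $j=0,1$ have $X_2^i=\theta_1(M-j+o(1))^\alpha$.

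With (14), this gives $X_R^i/M_R\le e^{-j/(2m)}$ at level $j$. Choose $u_0$ with $\alpha^{u_0}\in[4L,4\alpha L)$. Then
$$Q_{u_0}\le\sum_{j\ge0}L^{j+k+2}L^{-2j}\le L^a .$$

Let $g_s$ be the logarithm of the ratio of the two largest counts in round $s$. If $K=1$, the estimates above give $g_2\sim\alpha/m$.

If $K\ge2$, the top two candidates of round $2$ come from level $0$. Put $\lambda=\theta_1M^\alpha\sim m^\alpha/z_1$. In the embedding of Lemma 7, $\tau_1/\theta_1=1+O(n^{-1/3})$ whp. Since $K\lambda n^{-1/3}\to0$, whp $X_2^i=\mathcal P_2^i(\lambda)$ for all $i$ at level $0$. Given $X_1$, the latter are independent Poisson($\lambda$) variables.

By the Komlós–Major–Tusnády theorem [3], for $\lambda\ge2$ a Poisson($\lambda$) variable $\mathcal P$ can be coupled with a standard normal $N$ so that
$$P\big(|\mathcal P-\lambda-\sqrt\lambda N|>C\log\lambda+x\big)\le Ce^{-cx}\qquad(x\geq0).$$
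So the top gap in round $2$ is $\sqrt\lambda\,G_K+O(\ell)$ whp.

Each $G_j$ has a continuous law on $(0,\infty)$. By classical extreme value theory, $\sqrt{2\log j}\,G_j$ converges to a standard exponential variable as $j\to\infty$. As $\log K=O(\ell)$, we have $G_K\ge1/\ell$ whp. Thus $g_2\sim G_K/\sqrt\lambda$ in probability.

In both cases $g_2\gg m^{-(\alpha+1)/2}$ whp, so (14) gives $g_R\sim\alpha^{R-2}g_2$. Lemma 8(c) yields
$$T=2+\lceil\log_\alpha(L/g_2)+o_P(1)\rceil .$$
This proves (b). It also proves (c), because the stated facts about $G_j$ make the distribution functions of $\log G_j$, $j\geq2$, uniformly equicontinuous. ∎

### Proof of Theorem 3(d)

Let $v=\alpha^2m^{\alpha-2}/(4z_1)$. Negligible events have probability $e^{-\omega(v)}$. By (14) and Lemma 8(a), outside a negligible event,
$$X_2^W\ge M_2-M^{\alpha/2}.\tag{15}$$
Condition on $X_1$ satisfying (13) and $\theta_1\sim1/z_1$. Put $\nu_j=\theta_1(M-j)^\alpha$, $\chi=\sqrt{\nu_0/\nu_1}$ and
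$$v_M=(\sqrt{\nu_0}-\sqrt{\nu_1})^2\sim\frac{\alpha^2M^{\alpha-2}}{4z_1}\ge(1-o(1))v .$$

*Upper bound.* Let $i_*$ be a leader, and let $i$ be at level $j\ge1$. The multinomial generating function gives
$$E\chi^{X_2^i-X_2^{i_*}}\le\exp\big(\nu_j(\chi-1)+\nu_0(\chi^{-1}-1)\big)\le\exp\big(-v_M-c(j-1)M^{\alpha-2}\big).$$
Also $M^{\alpha/2}\log\chi=O(\sqrt{v_M})$. Markov's inequality, a union bound using (13), and (15) give $P(W\notin\mathcal L_1)\le e^{-(1-o(1))v}$.

*Lower bound.* With probability at least $c/m$, there is a unique leader $i_*$, some $i$ is at level $1$, $M\sim m$, and $\theta_1\sim1/z_1$. Given such an $X_1$, consider the event
$$X_2^{i_*}=\lfloor\sqrt{\nu_0\nu_1}\rfloor,\qquad X_2^i=X_2^{i_*}+\lceil2M^{\alpha/2}\rceil .$$
The counts and means are polylogarithmic, so its probability is asymptotic to the product of the two Poisson probabilities. Each count deviates from its mean by $(1+o(1))\sqrt{\nu_0v}$. By Stirling's formula the product is $e^{-(1+o(1))v}$. On this event, (15) implies $W\ne i_*$. ∎

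## 8. Proof of Theorem 4

The function $f$ is increasing, $f(\frac12)=\frac12$, and $f(x)<x$ on $(\frac12,1)$. The one-step path gives $\mathcal V\le\log2$. The step that crosses $\frac34$ gives $\mathcal V\ge\mathrm{KL}(\frac34\|f(\frac34))>0$.

*Upper bound.* Fix a path $x_0,\dots,x_k$ of cost less than $\mathcal V+\varepsilon$. From any non-absorbing state, choose two candidates $i,j$ with $X^i\ge X^j>0$. Given the past and their next total $n'\le n$, the next count of $i$ is
$$\mathrm{Bin}\big(n',\,f(X^i/(X^i+X^j))\big).$$
By Cramér's theorem, for all $0\le n'\le n$,
$$P\big(\mathrm{Bin}(n',f(x_s))\ge n'x_{s+1}\big)\ge c\exp\big(-n[\mathrm{KL}(x_{s+1}\|f(x_s))+\varepsilon/k]\big).$$
So with probability at least $ce^{-n(\mathcal V+2\varepsilon)}$, we have $X^i\ge x_s(X^i+X^j)$ after $s$ steps for every $s\le k$. This eliminates $j$. At most $n-1$ eliminations are needed, so $ET\le Cne^{n(\mathcal V+2\varepsilon)}$.

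*Lower bound.* By subadditivity of $x^\alpha$, a candidate with share $x$ receives each vote with probability at most $f(x)$. Given the past, its share therefore moves from $x$ to $y$ with probability at most $e^{-nh(x,y)}$, where
$$h(x,y)=\mathrm{KL}(y\|f(x))\,1\{y\ge f(x)\}.$$
This cost is nonincreasing in $x$.

Fix a small $\varepsilon>0$. The winner's share has a stretch of consecutive values
$$y_0\le\tfrac12+\varepsilon<y_1,\dots,y_{r-1}<1-\varepsilon\le y_r .$$
Replace $y_0$ by $\frac12+\varepsilon$ and keep only the successive records. By monotonicity of $h$, this does not increase the total cost. Adding a first step from $\frac12$, and a last step to $1$ if needed, shows that the cost of the stretch is at least
$$\mathcal V_\varepsilon=\mathcal V-\mathrm{KL}(\tfrac12+\varepsilon\|\tfrac12)+\log f(1-\varepsilon).$$

On $[\frac12+\varepsilon,1-\varepsilon]$ we have $f(x)\le x-2\gamma$ for some $\gamma>0$. Among any $\lceil1/\gamma\rceil$ consecutive steps inside this interval, one has $y_{s+1}\ge y_s-\gamma$. By Pinsker's inequality, that step costs at least $2\gamma^2$. So there is $k=k(\varepsilon)$ such that the first $\min(r,k)$ steps of the stretch already cost at least $\mathcal V_\varepsilon$.

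A union bound over candidates, starting times, and the $n^{O(1)}$ share sequences with at most $k$ steps gives
$$P(T\le t)\le t\,n^{O(1)}e^{-n\mathcal V_\varepsilon}.$$
Since $\mathcal V_\varepsilon\to\mathcal V$ as $\varepsilon\to0$, the two bounds and Markov's inequality prove the theorem. ∎
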